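# Long-range heterochiral order in the spin-1/2 bilayer with Raman spin-orbit coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Classical Monte Carlo work has suggested that Mott bosons in a spin-orbit-coupled bilayer form a heterochiral magnet: two spin spirals at a fixed relative angle. We prove that the quantum spin-1/2 model has long-range order of this kind in the laboratory frame. The order is conical near and above the isotropic point, and coplanar for weak easy-plane anisotropy. Arbitrarily weak Raman coupling produces it, and at long pitch the interlayer angle can lie anywhere between 0 and π. We also solve the classical problem on the whole easy-axis side, and show that the fixed-angle planar spirals reported earlier are not exact ground states.

## I. Introduction

Synthetic spin-orbit (SO) coupling gives a bosonic Mott insulator a strong Dzyaloshinskii-Moriya (DM) interaction and a variety of spin textures [1–3]. Xiong, Zheng, Lin and Wang [4] proposed a bilayer in which the Raman coupling has opposite signs in the two layers. By annealing classical spins, they found a *heterochiral* magnet, with two spirals at a relative angle $0<\Gamma<\pi$. The quantum problem was left open. A single chain of this type has since been studied with matrix product states [5], but we know of no proof of order in the bilayer at nonzero Raman coupling.

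The established methods do not reach the nearly isotropic interactions of $^{87}$Rb. Quantum Pirogov-Sinai theory [6] and the recent quantum Peierls argument of Yin and Lucas [7] perturb a classical Hamiltonian. Kennedy's theorem [8] concerns the easy-axis ferromagnet without a transverse field. Reflection positivity, used in Ref. [9], fails for the quantum Heisenberg ferromagnet [10]. At the isotropic point the field itself must create the order, as it does in classical random-field magnets [11].

In what follows we prove heterochiral order for spin 1/2 in the thermodynamic limit. Section II writes the Hamiltonian in terms of bond operators adapted to two textures. Section III gives the classical and quantum ground states. The quantum proof consists of a local energy bound (Appendix A) and a contour estimate (Appendix B). The latter allows wide domain walls, nonorthogonal ordered states and an antiunitary symmetry.

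## II. Bilayer bosons in the Mott regime

### A. Spin Hamiltonian

Sites are $r=(i,a)$, with $i\in\mathbb Z^2$ and layer $a=1,2$. The two sites at $i$ form a rung. As in Ref. [4], $t$ and $J$ are the in-layer and interlayer tunnelings, and $U$ and $\lambda U$ are the interactions. The Raman coupling is $\Omega>0$, and its wave number is $2\kappa\in(0,\pi)$.

We call the frame of Ref. [4] *co-rotating*. Rotating each spin about $z$ by $-2\kappa i_x$ removes the DM term [3] and returns to the *laboratory* frame. In Pauli matrices,

$$
H=-\frac14\sum_{e=rr'}K_e\left(\boldsymbol\sigma_r\cdot\boldsymbol\sigma_{r'}+d\,\sigma^z_r\sigma^z_{r'}\right)-\Omega\sum_r\mathbf u_r\cdot\boldsymbol\sigma_r , \tag{1}
$$

$$
d=2(\lambda-1),\qquad \mathbf u_r=(-1)^{a+1}(\sin2\kappa i_x,\ \cos2\kappa i_x,\ 0).
$$

The energy unit is $4t^2/U\lambda$. Thus $K_e=1$ within a layer and $K_e=K_\perp=J^2/t^2>0$ on rungs. Reference [4] prints the interlayer $zz$ coupling with an extra factor $1/\lambda$. We use the value obtained from its in-layer coupling by $t\to J$, which is the same at $\lambda=1/2$ and $\lambda=1$.

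In the co-rotating frame $\mathbf u_r=(-1)^{a+1}\hat y$, and $H$ is translation invariant. We call these translations screw translations.

### B. Heterochiral textures

For $\rho=\Omega/\Omega_c<1$, consider

$$
\mathbf n_r^\pm=\rho\,\mathbf u_r\pm\sqrt{1-\rho^2}\;\mathbf e_i , \tag{2}
$$

with one of the following choices.

| Texture | $\mathbf e_i$ | $\Omega_c$ | Symmetry $\Theta$ |
|---|---|---|---|
| Conical | $\hat z$ | $\sin^2\kappa+d+\lambda K_\perp/2$ | Antiunitary map reversing only $\sigma^z$ |
| Coplanar | $(\cos2\kappa i_x,-\sin2\kappa i_x,0)$ | $K_\perp/2$ | Layer exchange and a $\pi$ rotation about $z$ |

In the laboratory frame each layer carries a helix of wave number $2\kappa$, and the angle on every rung is $\Gamma=2\arcsin\rho$. In the co-rotating frame each layer is uniform. The symmetry $\Theta$ acts rung by rung and exchanges the product states $|\pm\rangle$ with Bloch vectors (2). Deviations from these states are measured by the projectors

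$$p_r^\pm=\tfrac12(1-\mathbf n_r^\pm\cdot\boldsymbol\sigma_r).$$

The *symbol* of an operator is its expectation in a product state with unit Bloch vectors $\mathbf n_r$. On a bond $e$, let $P_e=|s\rangle\langle s|$ be the singlet projector, and let $P^0_e$ be the singlet projector of the co-rotating frame. Let $Q_e$ project onto the two-spin states orthogonal to both textures. Put $\mathbf b=\mathbf b_e=\rho(\mathbf u_r-\mathbf u_{r'})/2$ and

$$
\begin{aligned}
h_e&=P_e-\tfrac12\mathbf b\cdot(\boldsymbol\sigma_r-\boldsymbol\sigma_{r'})+\tfrac12|\mathbf b|^2,\\
k_e&=\tfrac14\left[1+\rho^2-\sigma_r^z\sigma_{r'}^z-\rho(\mathbf u_r\cdot\boldsymbol\sigma_r+\mathbf u_{r'}\cdot\boldsymbol\sigma_{r'})\right].
\end{aligned}
$$

Their symbols are

$$
\begin{aligned}
h_e&:\ \tfrac18|\mathbf n_r-\mathbf n_{r'}-2\mathbf b|^2,\\
k_e&:\ \tfrac18\left[(n^z_r-n^z_{r'})^2+|\mathbf n_r^\perp-\rho\mathbf u_r|^2+|\mathbf n_{r'}^\perp-\rho\mathbf u_{r'}|^2\right],
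\end{aligned}\tag{3}
$$

where $\perp$ denotes the $xy$ part.

*Conical decomposition.* Since $\sum_{r'}K_{rr'}(\mathbf u_r-\mathbf u_{r'})=(4\sin^2\kappa+2K_\perp)\mathbf u_r$, we have, up to a constant,

$$H=\sum_eK_e(h_e+d\,k_e).\tag{4}$$

Set $|v_e\rangle=(1-\mathbf b\cdot\boldsymbol\sigma_r)|s\rangle$ and $G_e=|v_e\rangle\langle v_e|$. Taking the quantization axis along $\mathbf b$, one checks that

$$
h_e=G_e+g_e,\qquad g_e=|\mathbf b|^2P_e+\tfrac12(\mathbf b\cdot\boldsymbol\sigma_r)(\mathbf b\cdot\boldsymbol\sigma_{r'}).\tag{5}
$$

The symbol of $g_e$ is at least $\frac18[\mathbf b\cdot(\mathbf n_r+\mathbf n_{r'})]^2$. The symbol of $h_e$ vanishes on both conical textures, so $v_e$ is orthogonal to both.

*Coplanar decomposition.* In the co-rotating frame we take the $x$-bond term to be

$$
\cos2\kappa\,P^0_e+\tfrac14(\cos2\kappa-1-d)\,\sigma^z_r\sigma^z_{r'}-\tfrac14\sin2\kappa\,Y_e,\tag{6}
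$$

$$
Y_e=\left[(\boldsymbol\sigma_r-\mathbf u_r/\rho)\times(\boldsymbol\sigma_{r'}-\mathbf u_r/\rho)\right]^z .
$$

The terms linear in $\boldsymbol\sigma$ cancel between neighboring bonds. The $y$-bond term is (6) with $\kappa=0$, and the rung term is $K_\perp(h_e-\frac d4\sigma^z_r\sigma^z_{r'})$.

Since $\mathbf n_r^\pm\cdot\mathbf u_r/\rho=1$, expanding the cross product along and across $\mathbf n_r^\pm$ shows that $Y_e$ annihilates both coplanar textures. It is also odd under exchange of the two spins. Therefore

$$Y_e=Q_eY_eQ_e=P_e^0Y_e+Y_eP_e^0.\tag{7}$$

In either decomposition, let $\square_i$ be the cube formed by the four rungs $i+\{0,1\}^2$. Let $H_i^\square$ be the sum of its bond terms, with weight $1/2$ within layers and $1/4$ on rungs. Then $H=\sum_iH^\square_i$. Each $H_i^\square$ is $\Theta$ invariant and has zero expectation in $|\pm\rangle$.

## III. Spin ground states

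### A. In the classical limit

We first minimize the symbol of $H$, with periodic boundary conditions in the co-rotating frame.

**Proposition 1.**

(a) For $\lambda\ge1$ and all $\kappa$ and $K_\perp$, the minimizers are exactly the two conical textures if $\Omega<\Omega_c$. For $\Omega\ge\Omega_c$ the minimizer is $\mathbf n_r=\mathbf u_r$.

(b) For $1/2\le\lambda<1$ and $\Omega<K_\perp/2$, the minimizers are exactly the two coplanar textures when $\kappa$ is sufficiently small, uniformly in the volume.

(c) For any parameters, suppose that a minimizer lies in the $xy$ plane and has a site-independent signed interlayer angle. Then each layer takes at most two directions in the co-rotating frame.

*Proof.* (a) By (3) and (4), the conical textures are minimizers, and in any minimizer $\mathbf n_r-\rho\mathbf u_r$ is a constant vector. Unit length at both ends of each rung makes this vector orthogonal to every $\mathbf u_r$, which gives (2). For $\Omega\ge\Omega_c$, use (4) with $\rho=1$ and add $(\Omega-\Omega_c)\sum_r(1-\mathbf u_r\cdot\boldsymbol\sigma_r)$.

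(b) Let "dist" denote the distance of a local configuration from the nearer texture. On a rung, in the co-rotating frame,

$$
\xi_1^2+\xi_2^2+|\mathbf n_1-\mathbf n_2-2\rho\hat y|^2\ge c\,\mathrm{dist}^2,\tag{8}
$$

where $\xi=n^z$ for coplanar textures and $\xi=n^x$ for conical ones. To see this, call the left side $\epsilon^2$. The identity $(\mathbf n_1-\mathbf n_2)\cdot(\mathbf n_1+\mathbf n_2)=0$ gives $|n_1^y+n_2^y|\le\epsilon/\rho$. Hence $n_1^y$ and $-n_2^y$ equal $\rho+O(\epsilon)$. The remaining components of the two spins have squares $1-\rho^2+O(\epsilon)$ and differ by at most $\epsilon$, which proves (8).

At $\kappa=0$ the part of each bond energy that involves $n^z$ is

$$\tfrac18K_e\left\{(1+d)(n_r^z-n_{r'}^z)^2+|d|\left[(n_r^z)^2+(n_{r'}^z)^2\right]\right\}.$$

With (3) and (8), the symbol of $H^\square_i$ is therefore at least $c\,\mathrm{dist}^2$. By (6) and (7), nonzero $\kappa$ changes it by $O(\kappa\,\mathrm{dist}^2)$.

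(c) Let the planar angles be $\theta_{i1}$ and $\theta_{i2}=\theta_{i1}+\Gamma$. The in-layer exchange torques are equal in the two layers. Subtracting the two stationarity equations gives

$$\cos(\Gamma/2)\left[K_\perp\sin(\Gamma/2)+2\Omega\cos(\theta_{i1}+\Gamma/2)\right]=0 .$$

For $\Gamma\ne\pi$ this leaves at most two values of $\theta_{i1}$. For $\Gamma=\pi$, every rung has maximal exchange energy. Translating one layer preserves all other terms, and some translation lowers the rung energy unless the layers are uniform. ∎

Part (c) shows that the period-five spirals of Ref. [4], with a fixed angle or with antiparallel layers, are not exact minimizers. Spirals with a modulated angle are not excluded. Part (b) shows where the angle formula of Ref. [4] is exact, once its spin length is changed from 1 to 1/2.

### B. Quantum spins $S=1/2$

An infinite-volume ground state is a state $\omega$ with $\omega(X^\dagger[H,X])\ge0$ for all local $X$. Below, $c$ and $C$ are positive constants that depend only on a fixed number $\gamma>2$.

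**Theorem.** Let $0<\eta\le c$, and assume one of the following.

1. *Weak Raman coupling, conical order:* $\rho=\eta$, $\ \gamma^{-1}\le\kappa\le\frac\pi2-\gamma^{-1}$, $\ \gamma^{-1}\le K_\perp\le\gamma$, and $-c\eta^2\le d\le\gamma$.
2. *Long pitch, conical order:* $\kappa=\eta$ and $-c\eta^2\le d\le\gamma\eta^2$.
3. *Easy plane, coplanar order:* $d=-\eta^2$ and $0<\kappa\le c\eta$.

In cases 2 and 3, assume also $\gamma^{-1}\le K_\perp/\eta^2\le\gamma$ and $\gamma^{-1}\le\rho\le1-\gamma^{-1}$.

Then the spin-1/2 Hamiltonian (1) has two distinct screw-invariant ground states $\omega_\pm$, exchanged by $\Theta$, with

$$\omega_\pm(p_r^\pm)\le C\eta^{1/2}\quad\text{for every }r.\tag{9}$$

Their mean spins form two helices with the site-independent interlayer angle

$$\Gamma=2\arcsin(\Omega/\Omega_c)\left[1+O(\eta^{1/4})\right].\tag{10}$$

If in case 2 we take instead $1+\gamma^{-1}\le\Omega/\Omega_c\le\gamma$, every screw-invariant ground state satisfies $|\omega(\boldsymbol\sigma_r)-\mathbf u_r|\le C\eta^{3/4}$.

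By (9), two-spin correlations lie within $C\eta^{1/4}$ of those of the texture at all distances. The order is thus long ranged. The last statement shows that at long pitch the classical angle is asymptotically exact on both sides of $\Omega_c$.

We derive the theorem from a criterion. In case 3, redefine $v_e$ to be the co-rotating singlet, so that $G_e=P_e^0$. In all three cases, on each in-layer bond,

$$
v_e\perp\text{both textures},\qquad\|v_e-s\|\le C\eta,\qquad|\mathbf n_r^\pm-\mathbf n_{r'}^\pm|\le C\eta .\tag{11}
$$

Let $\ell$ be the power of two in $[1/\eta,2/\eta)$, and put

$$F_i=\sum_{e\subset\square_i,\ \text{in-layer}}G_e+\eta^2\sum_{e\subset\square_i}Q_e .$$

**Proposition 2.** Assume (11) and $\rho\le1-c$. Suppose that $H=\sum_iH_i$, where the $H_i$ are $\Theta$-invariant screw translates of each other, with range $R\le C$ and norm at most $C$. Suppose that $\langle+|H_i|+\rangle=0$ and $\|H_i|+\rangle\|\le C\eta$. Suppose finally that every square $Z$ of side $\ell$ satisfies

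$$\sum_{i\in Z}H_i\ge c\sum_{i\in Z}F_i-C\eta^{7/2}\ell^2 .\tag{12}$$

Then, for small $\eta$, there is a screw-invariant ground state with $\omega_+(p_r^+)\le C\eta^{1/2}$ and $\omega_+(H_i)\le0$.

A domain wall of $\sum_iF_i$ has tension of order $\eta$. Appendix B removes the wall by resetting a strip of width of order $\eta^{-2}$. This succeeds because the error per site in (12) is much smaller than $\eta^3$.

*Proof of the theorem.* Appendix A verifies the hypotheses of Proposition 2 and proves the last statement of the theorem. This gives (9), with $\omega_-$ the image of $\omega_+$ under $\Theta$. The two states differ because $p_r^++p_r^-\ge1-\rho$. Screw invariance makes the angle independent of the site, and (10) follows at once in cases 2 and 3.

In case 1 the angle is small, so we need a finer estimate. Average $\omega_+$ over layer exchange combined with a $\pi$ rotation about $z$, which fixes the conical textures. The two layers then have equal $z$ components and opposite in-plane components. On a rung,

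$$\tfrac12(\boldsymbol\sigma_r-\boldsymbol\sigma_{r'})=\boldsymbol\sigma_r|s\rangle\big(\langle v_e|+\langle s|\,\mathbf b\cdot\boldsymbol\sigma_r\big)+\text{h.c.}$$

Equation (A3) and $\omega_+(H_i)\le0$ give $\omega_+(G_e)\le C\rho^4$, so the $v_e$ part has expectation $O(\rho^2)$. The other part has norm $O(\rho)$, and its expectation in $|+\rangle$ is $\rho\mathbf u_r$. By (9), the in-plane mean spin is $\rho\mathbf u_r+O(\rho^{5/4})$. ∎

## IV. Discussion and conclusion

The Raman beams fix the winding of the two helices. Their common component along $\pm\mathbf e_i$ is spontaneous, and it is what makes $\Gamma$ smaller than $\pi$. In the conical phase this component is a population imbalance between the two internal states. It can be detected without resolving the layers.

In the original units, the conical field scale is

$$\Omega_c=\frac{4t^2}{U\lambda}\left[\sin^2\kappa+2(\lambda-1)\right]+\frac{2J^2}{U}.$$

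At $\lambda=1$ this exceeds the two-site scale of Ref. [4], taken at the same spin length, by the factor $1+2(t/J)^2\sin^2\kappa$. For $t/J=10$ and $\kappa=0.2\pi$, the exact classical window is about 70 times wider.

The quantum theorem concerns the superexchange Hamiltonian at zero temperature, and its constants are not evaluated. It does not reach $\lambda=1/2$, where we have only Proposition 1. It also does not determine the critical behavior at $\Omega_c$.

In summary, two helices at a fixed relative angle occur as symmetry-broken ground states of the quantum bilayer. They occupy open parameter regions that extend to both sides of the isotropic point, and their angle is given by (10).

## Appendix A: Local energy bound

For the $H_i$ chosen below, the hypotheses of Proposition 2 other than (12) follow directly from Sec. II B.

### 1. Weak Raman coupling

Let $D_e=(1-\sigma_r^z\sigma_{r'}^z)/2$, $\sigma^-=(\sigma^x-\mathrm i\sigma^y)/2$ and $\beta_e=b_e^x+\mathrm ib_e^y$. Equation (5) becomes

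$$h_e=G_e+\tfrac12|\mathbf b_e|^2D_e+\tfrac12\left(\beta_e^2\sigma_r^-\sigma_{r'}^-+\text{h.c.}\right).$$

The second term is an Ising coupling induced by the field. The last term has the same size, but it oscillates with wave number $4\kappa$.

Choose an integer $L\le C$ with $\cos4L\kappa\le0$. Place weights $1,\,-2\cos4L\kappa,\,1$ at $0,L,2L$. Convolve them with the uniform distribution on $\{0,\dots,2L-1\}$ and normalize. The resulting weights $\chi_j\ge c$, for $0\le j<4L$, satisfy $\sum_j\chi_je^{4\mathrm i\kappa j}=0$. Define

$$H_i=\sum_j\chi_jH^\square_{i+j\hat x}=H'+X+d\,\mathcal K .$$

Here $X$ collects the oscillating terms and $\mathcal K$ collects the $k_e$.

On the support of $H_i$, let $\mathcal G=\sum_eG_e$ and $\mathcal Q=\sum_eQ_e$, with rungs included. Let $\Pi$ project onto the fully symmetric states. The operator $\Pi\sigma_r^-\sigma_{r'}^-\Pi$ does not depend on the pair, so $\Pi X\Pi=0$. Also $1-\Pi\le C\sum_eP_e$, which gives

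$$\|(1-\Pi)\phi\|\le C\big(\|\mathcal G^{1/2}\phi\|+\rho\|\phi\|\big).\tag{A1}$$

The norm $\|D_e\Pi\phi\|$ is the same for all bonds, and $\|Q_e-D_e\|\le C\rho$. Hence $\mathcal Q\le C(D_e+\mathcal G+\rho^2)$ for any rung $e$. Since $|\mathbf b_e|=\rho$ on rungs,

$$H'\ge c(\mathcal G+\rho^2\mathcal Q)-C\rho^4.\tag{A2}$$

Write a unit vector as $\psi_0+\psi_1$, where $\psi_0$ is its projection onto the span of the two textures. This span is the kernel of $\mathcal Q=\sum_eD_e+O(\rho)$, so $\|\psi_1\|^2$ is comparable to $\langle\mathcal Q\rangle$.

The two textures have overlap of modulus $\rho$ per site, and $|\langle\pm|\sigma_r^-|\pm\rangle|=\rho/2$. Thus $\langle\psi_0|X|\psi_0\rangle=O(\rho^4)$. For the other matrix elements, use $\Pi X\Pi=0$, $\|X\|\le C\rho^2$, $\mathcal G\psi_0=0$ and (A1). This gives

$$|\langle X\rangle|\le C\rho^4+C\rho^2\big(\langle\mathcal G\rangle^{1/2}+\rho\langle\mathcal Q\rangle^{1/2}\big),$$

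which is absorbed by (A2) at a cost $C\rho^4$.

Direct calculation shows that $k_e|\pm\rangle$ has only a double-flip component, of norm $\rho^2/4$. It follows that $\|\mathcal K\psi_0\|\le C\rho^2$ and $\langle\psi_0|\mathcal K|\psi_0\rangle=O(\rho^4)$. Since $k_e=Q_e/2+O(\rho)$, we obtain

$$-C\rho^4\le\mathcal K\le C(\mathcal Q+\rho^4).$$

For $-c\rho^2\le d\le\gamma$, therefore,

$$H_i\ge c(\mathcal G+\rho^2\mathcal Q)-C\rho^4,\tag{A3}$$

which implies (12).

### 2. Long pitch and easy plane

Take $H_i=H_i^\square$ and work in the co-rotating frame. For a square $Z$ of rungs, let $T(Z)$ be the sum of $P_e^0$ over its in-layer bonds, and put $T_i=T(\square_i)$. The *uniform symbol* of an operator is its symbol when all spins of layer $a$ point along $\mathbf n_a$.

In case 2, Eqs. (4) and (5) give $H_i=\frac12\sum G_e+\eta^2V_i$. The sum runs over in-layer bonds, and $V_i$ is bounded. On an $x$ bond, the uniform symbol of $g_e$ is at least $\frac18\rho^2\sin^2(2\kappa)(n_a^x)^2$. That of $k_e$ lies between $0$ and $C\,\mathrm{dist}^2$. By (3) and (8), the uniform symbol of $V_i$ is at least $c\,\mathrm{dist}^2$. Moreover,

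$$P_e^0\le2G_e+C\eta^2Q_e,$$

because the co-rotating singlet and $v_e$ differ by an $O(\eta)$ vector orthogonal to both textures.

In case 3, Eq. (7) gives $\pm\frac14\sin(2\kappa)Y_e\le\frac14P_e^0+C\kappa^2Q_e$. Hence $H_i\ge cT_i+\eta^2V_i$. By (6), (8) and $\kappa\le c\eta$, the uniform symbol of $V_i$ is again at least $c\,\mathrm{dist}^2$.

The symbol of $Q_e$ is at most $C\,\mathrm{dist}^2$. In both cases there is thus a fixed $\theta>0$ such that

$$H_i\ge\theta(F_i+T_i)+\eta^2V_i',$$

where $V_i'$ is a bounded sum of terms on at most two spins, with nonnegative uniform symbol. The following lemma then gives (12).

**Lemma 1.** For such $V_i'$, small $\eta$ and every square $Z$ of side $\ell$,

$$\sum_{i\in Z}(\theta T_i+\eta^2V_i')\ge-C\eta^{7/2}\ell^2 .$$

*Proof.* We replace $V_i'$ by averages over successively larger squares.

We use a standard path estimate (see, e.g., Ref. [12]). A transposition across a path of length $k$ is a product of $2k-1$ neighbor transpositions, so $P^0_{rr'}\le4k\sum_{e\in\text{path}}P_e^0$. Let $S$ be a square of $N$ rungs, and let $j_a$ be the total spin of its layer $a$. Within that layer,

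$$\tfrac N4\left(\tfrac N2-j_a\right)\le\tfrac12\left[\tfrac N2\left(\tfrac N2+1\right)-j_a(j_a+1)\right]=\sum_{r<r'}P^0_{rr'}\le CN^2\,T(S).$$

If $\Pi_S$ projects onto $j_1=j_2=N/2$, it follows that

$$1-\Pi_S\le\sum_a\left(\tfrac N2-j_a\right)\le CN\,T(S).\tag{A4}$$

The uniform symbol of $V_i'$ is a quadratic polynomial. Write it as $\sum_O\pm O(\mathbf n_1,\mathbf n_2)^2$, with boundedly many real affine functions $O$ with bounded coefficients. Substituting the Pauli matrices of rung $i$ gives operators $O_i$. Let $\bar O_S$ be their mean over $S$, and set

$$q_O(S)=\frac1{N(N-1)}\sum_{i\ne i'\in S}O_iO_{i'},\qquad q(S)=\sum_O\pm q_O(S).$$

Note that $\|q_O(S)-\bar O_S^2\|\le C/N$.

*Smallest scale.* The operators $V_i'$ and $q(\square_i)$ have the same uniform symbol. Coherent-state expectations determine an operator on a spin multiplet, so their compressions by $\Pi_{\square_i}$ agree. By (A4),

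$$\eta^2[V_i'-q(\square_i)]\ge-\eta^{1/4}T_i-C\eta^{15/4}.$$

*Doubling the scale.* Let $S_1,\dots,S_4$ be the quadrants of $S$, and put

$$X=\frac N4\sum_kq_O(S_k)-Nq_O(S).$$

Then $\Pi_SX\Pi_S=0$. Up to a bounded operator, $X$ equals $\frac N{16}\sum_{k<l}(\bar O_{S_k}-\bar O_{S_l})^2$.

Pair each site of $S_k$ with its translate in $S_l$. Then

$$\bar O_{S_k}-\bar O_{S_l}=\frac4N(A+A^\dagger),\qquad A=\sum_pA_p,$$

where $A_p=A_pP_p^0$ is a bounded operator on the pair $p$. The pairs are disjoint, so

$$A^\dagger A\le CN\sum_pP_p^0,\qquad AA^\dagger\le A^\dagger A+CN .$$

The path estimate gives $\sum_pP_p^0\le CN\,T(S)$. Consequently $\pm X\le C[1+NT(S)]$.

Split a unit vector using $\Pi_S$ and apply (A4). Since $\Pi_SX\Pi_S=0$ and $T(S)\Pi_S=0$,

$$|\langle X\rangle|\le C\sqrt{N\langle T(S)\rangle}+CN\langle T(S)\rangle .$$

Therefore

$$\pm\eta^2X\le(\eta^{1/4}+C\eta^2N)\,T(S)+C\eta^{15/4}N.\tag{A5}$$

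*Largest scale.* Stop when $N$ is of order $\eta^{-3/2}$. For spin $j$, a component and its square have diagonal coherent-state representations with weights $(j+1)n$ and $(j+1)(j+\frac32)n^2-\frac12(j+1)$, where $n$ is that component of the unit vector [13]. In the sector $(j_1,j_2)$, the weight representing $q(S)$ is thus the original polynomial evaluated at $2j_a\mathbf n_a/N$, up to an error $C/N$. This polynomial is nonnegative at unit vectors. By (A4),

$$q(S)\ge-\frac CN-C\sum_a\Big(1-\frac{2j_a}N\Big)\ge-\frac CN-C\,T(S).\tag{A6}$$

The cubes $\square_i$ with $i\in Z$ fall into four parity classes, each of which tiles a square of side $\ell$. Apply (A5) at all scales in each tiling, and then apply (A6). The total coefficient of $\sum_{i\in Z}T_i$ used is $O(\eta^{1/4}|\log\eta|)$, which is less than $\theta$. The error per rung is at most $C(\eta^{15/4}|\log\eta|+\eta^2/N)\le C\eta^{7/2}$. ∎

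For the last statement of the theorem, set $\rho=1$, so that the two textures coincide. Add $(\Omega-\Omega_c)\sum_r(1-\mathbf u_r\cdot\boldsymbol\sigma_r)$ to (4). This term supplies the bound $c\,\mathrm{dist}^2$ in place of (8), and (12) follows as before. A screw-invariant ground state minimizes the energy density [14], so $\omega(H_i)\le0$. Hence $\omega(Q_e)\le C\eta^{3/2}$, which gives the claim.

## Appendix B: Contour estimate

We prove Proposition 2. Freeze the spins outside a large square $\Lambda$ in the texture $|+\rangle$. Let $H_\Lambda$ be the resulting compression of $\sum_iH_i$, and let $\psi$ be a ground state. Its energy satisfies $E_\Lambda\le0$. Operator inequalities survive this compression.

### 1. A tail bound

The projectors $p_r^+$ and $p_r^-$ do not commute. At each site of $\Lambda$, we therefore toss a fair coin and measure one of them. Let $\nu_r^\pm$ be twice the outcome if $p_r^\pm$ was measured, and zero otherwise. On frozen sites, set $\nu_r^+=0$ and $\nu_r^-=1-\rho^2$.

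For a function $f$ of the outcomes, let $\hat f$ be the operator whose expectation in any state is the mean of $f$. Then $\hat\nu_r^\pm=p_r^\pm$, and products over distinct sites factorize.

The next lemma is a form of exponential localization [7,9]. Random-axis measurements and an exponential tilt of the ground state were also used by Mishra and Senthilkumar [15].

**Lemma 2.** Suppose that changing the outcome at $r$ changes $f$ by at most $c_r\le1$, and that $\hat f\le H_\Lambda-E_\Lambda$. Then, in the state $\psi$,

$$\mathbb E\,e^{\mu f}\le\exp\Big(C\mu^2\sum_rc_r^2\Big)\qquad(0\le\mu\le1).$$

*Proof.* Represent each coin by a qubit in an equal superposition, and let $\pi_r$ project onto that state. All outcomes become commuting operators. Let $\phi$ be the normalized vector proportional to $e^{\mu f/2}(\psi\otimes\text{coins})$. Then $\partial_\mu\log\mathbb Ee^{\mu f}=\langle f\rangle_\phi$.

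Up to an operator of norm $c_r$, the function $f$ is independent of the outcome at $r$. Hence $\|(1-\pi_r)\phi\|\le C\mu c_r$. Averaging the coins one at a time gives $f-\hat f=\sum_r\Delta_r$, with $\|\Delta_r\|\le2c_r$ and $\pi_r\Delta_r\pi_r=0$. Thus

$$\langle f-\hat f\rangle_\phi\le C\mu\sum_rc_r^2 .$$

The eigenvalue equation gives $E_\Lambda=\mathrm{Re}\,\langle e^{\mu f/2}H_\Lambda e^{-\mu f/2}\rangle_\phi$. When conjugating $H_i$, we may subtract from $f$ a function of the outcomes outside its support. What remains has norm at most the sum of the $c_r$ on that support. The first-order commutator has zero real expectation, so

$$\langle H_\Lambda-E_\Lambda\rangle_\phi\le C\mu^2\sum_rc_r^2 .$$

Together these give $\langle f\rangle_\phi\le C\mu\sum_rc_r^2$. Integrate in $\mu$. ∎

### 2. Cells

Divide the plane into cells of $\ell\times\ell$ rungs, with $\Lambda$ a union of cells. For a cell $\alpha$, let $\nu_\alpha^\pm$ be the mean of $\nu_r^\pm$ over its sites. Let $N(\alpha)$ be the $5\times5$ array of cells centered on it. With $a_0=(1-\rho)/2$, define

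$$w_\alpha=\sum_{\beta\ne\beta'\in N(\alpha)}\nu_\beta^+\nu_{\beta'}^-+\sum_{\beta\in N(\alpha)}\max(0,\,a_0-\nu_\beta^+-\nu_\beta^-).$$

We claim that

$$\hat w_\alpha\le C\sum_{i\in N(\alpha)}F_i+Ce^{-c\ell^2}.\tag{B1}$$

The variable $\nu_r^++\nu_r^-$ is $0$ or $2$ in $\Lambda$. The operator for the value $2$ is $(p_r^++p_r^-)/2\ge a_0$. Chernoff's bound therefore controls the second sum in every state.

For the first sum, take an in-layer bond $e=r'r''$. Use bases in which $|0\rangle$ is the local $-$ texture. By (11), up to a phase,

$$\sqrt2\,|v_e\rangle=[1+O(\eta)]|01\rangle-[1+O(\eta)]|10\rangle+O(\eta)|11\rangle .$$

Solving for the $01$ component of any vector $\phi$ gives

$$\|p_{r''}^-\phi\|\le(1+C\eta)\|p_{r'}^-\phi\|+C\|G_e^{1/2}\phi\|.\tag{B2}$$

Join two distinct sites $r,r'$ of $N(\alpha)$ by a path $e_1,e_2,\dots$. The path first changes layer if needed, then runs along $x$, and then along $y$. On $e_1$, the projector $p^+\otimes p^-$ annihilates both textures, so it is at most $Q_{e_1}$. Iterate (B2) on the vector $p_r^+\phi$ along the remaining $O(1/\eta)$ bonds. This yields

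$$p_r^+p_{r'}^-\le CQ_{e_1}+C\ell\sum_{k\ge2}G_{e_k}.$$

Each bond is first for $O(\ell^2)$ pairs and lies on $O(\ell^3)$ paths. Summing over pairs and dividing by $\ell^4$ proves (B1).

Call $\alpha$ *light* if $w_\alpha\le\delta=a_0^2/20$. Every cell of $N(\alpha)$ then has $\max(\nu^+,\nu^-)\ge a_0/4$. The products in $w_\alpha$ force a unique sign $\tau=\tau(\alpha)$ such that

$$\nu_\beta^{\tau}\le4w_\alpha/a_0,\qquad\nu_\beta^{-\tau}\ge a_0/4\qquad\text{for all }\beta\in N(\alpha).\tag{B3}$$

Light cells that touch, even at a corner, have the same sign.

### 3. Blocks and contours

Group the cells into blocks of $m\times m$ cells. Here $m=M\ell$, and $M$ is a large integer to be fixed. Take $\Lambda$ to be a union of blocks. For a block $B$, let $B^*$ be the $3\times3$ array of blocks centered on it, and put $W_B=\sum_{\alpha\in B^*}w_\alpha$. Call $B$ *bad* if $W_B>\delta m/2$, and *good* otherwise.

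For a good block, consider the square rings of cells at distances $m/2+1,\dots,m$ from it. At least one has total $w$ at most $\delta$. Choose the innermost such ring. Its cells are light and share a sign, which we assign to the block. Rings of touching good blocks intersect, so their signs agree. Far from $\Lambda$, every block is good and has sign $+$.

We call a set $*$-connected if it is connected when corner contacts count. We use the standard boundary lemma [16]: the squares that touch a $*$-connected set from one nearest-neighbor component of its complement form a connected set.

A *contour* is a $*$-connected component of bad blocks whose exterior neighbors have sign $+$. Any block that is bad or has sign $-$ lies in a contour or is surrounded by one, as one sees by taking the outermost bad component around it. There are at most $C^n$ possible contours of $n$ blocks around a given block.

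Fix such a contour $\mathcal C$, together with the rings and signs of the good blocks touching it. There are at most $m^{8n}$ choices of these rings and signs. We consider only choices that occur with positive probability.

Let $\mathcal R$ be the union of the rings. Let $\mathcal A$ be the union of $\mathcal C$, the rings and their interiors. The set $\mathcal A$ is connected and has $O(nm^2)$ cells, while $\mathcal R$ has $O(nm)$ cells.

Let $\mathcal A_j$ be the $*$-connected components of the complement of $\mathcal A$. The cells of $\mathcal A$ that touch $\mathcal A_j$ lie in $\mathcal R$. By the boundary lemma they are connected, so they share a sign $\tau_j$.

The unbounded component has sign $+$, since a rightmost cell of $\mathcal A$ lies on the ring of an exterior neighbor. If $\tau_j=-$, then (B3) places all cells within distance two of the boundary of $\mathcal A_j$ inside $\Lambda$. Since $\Lambda$ is a square, $\mathcal A_j$ lies inside it as well.

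### 4. Removing a contour

Shift all these regions by $z=(k,k)$, with $0\le k<\ell$. Let $\Lambda_j$ consist of the rungs within distance $R$ of $\mathcal A_j+z$. These sets are disjoint for small $\eta$, and they contain no frozen spin when $\tau_j=-$.

Given any state, form a trial state as follows. Take its reduced density matrix on each $\Lambda_j$, and apply $\Theta$ to it if $\tau_j=-$. Take the tensor product of these matrices, and put all remaining spins in $|+\rangle$. Correlations between the regions have been discarded, so this is a valid state even when $\Theta$ is antiunitary.

Terms $H_i$ with $i\in\mathcal A_j+z$ keep their expectation. A term with $i\in\mathcal A+z$ has zero expectation in the trial state unless its support meets some $\Lambda_j$. For the terms that do, the hypotheses of Proposition 2 give

$$H_i\le C\Big(\eta^2+\sum_{r\in\operatorname{supp}H_i}p_r^+\Big).$$

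The trial energy is at least $E_\Lambda$. Since the original state was arbitrary,

$$H_\Lambda-E_\Lambda\ge\sum_{i\in\mathcal A+z}H_i-C\sum_j{\sum_r}'\left(\eta^2+p_r^{\tau_j}\right).\tag{B4}$$

The primed sum runs over sites within distance $R$ of both $\mathcal A+z$ and $\mathcal A_j+z$.

Such a site lies near a line of the shifted cell grid, so it occurs for only $O(1)$ values of $k$. It also lies in $N(\alpha)$ for some $\alpha\in\mathcal R$ of sign $\tau_j$. Furthermore, $\mathcal A+z$ contains $N(\alpha)$ whenever $\alpha\in B^*$ and $B\in\mathcal C$.

Average (B4) over $k$, and use (12) and (B1). We obtain $\hat f\le H_\Lambda-E_\Lambda$, where

$$f=c_1\sum_{B\in\mathcal C}W_B-C_1\ell\sum_{\alpha\in\mathcal R}\sum_{\beta\in N(\alpha)}\nu_\beta^{\tau(\alpha)}-C_2\,nmM\eta^{1/2}.\tag{B5}$$

The signs in (B5) are the fixed ones, and the constants do not depend on $M$.

Suppose that the chosen contour, rings and signs occur. Each bad block has $W_B>\delta m/2$, and each ring has total $w$ at most $\delta$. By (B3),

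$$f\ge nm\left(\frac{c_1\delta}2-\frac CM-C_2M\eta^{1/2}\right)\ge c\,nm,$$

where we first fix $M$ large and then take $\eta$ small.

One outcome changes the first term of (B5) by $O(\ell^{-2})$, and this term involves $O(nm^2\ell^2)$ sites. It changes the second term by $O(\ell^{-1})$, and that term involves $O(nm\ell^2)$ sites. Hence

$$\sum_rc_r^2\le Cn(M^2+m)\le Cnm .$$

Lemma 2, with a small fixed $\mu$, bounds the probability of our choice by $e^{-cnm}$. For every block $B$, uniformly in $\Lambda$,

$$\mathbb P(B\text{ is bad or has sign }-)\le\sum_{n\ge1}(Cm^8)^ne^{-cnm}\le e^{-c/\eta}.\tag{B6}$$

### 5. Infinite volume

Let $B$ be good with sign $+$, and consider the $m$ rows of cells of $B^*$ that pass through $B$. At most $W_B/\delta$ of them have total $w$ above $\delta$. Every other row is light and crosses the ring of $B$, so it has sign $+$. By (B3), the mean of $\nu^+$ over $B$ is at most $CW_B/m$.

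Since $E_\Lambda\le0$, Eqs. (12) and (B1) bound the average of $\mathbb EW_B$ over the blocks of a large $\Lambda$ by $Cm^2\eta^{3/2}$. With (B6),

$$\frac1{|\Lambda|}\sum_{r\in\Lambda}\langle p_r^+\rangle_\psi\le Cm\eta^{3/2}+Ce^{-c/\eta}\le C\eta^{1/2}.$$

Average the state over screw translations by $i\in\Lambda$, and take a weak limit point as $\Lambda$ grows. For each local $X$, the ground-state inequality holds for all but a vanishing fraction of these translations. The limit is therefore a screw-invariant ground state, with $\omega_+(H_i)\le0$ and $\omega_+(p_r^+)\le C\eta^{1/2}$. This proves Proposition 2. ∎
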